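\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\title{The stability threshold for time periodic solutions to\\
nonlinear elastic wave equations with small viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\se}{\mathsf e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
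\maketitle

\begin{abstract}
We consider quadratically nonlinear isotropic elastic waves in $\R^3$, with
viscosity $\nu$ and a time periodic force. We prove that the stability
threshold for time periodic solutions has the exact order $1/\log(1/\nu)$ as
$\nu\to0$. Every force below this size produces a time periodic solution, which
is asymptotically stable under perturbations of the same size. No null
condition is needed. Conversely, if longitudinal waves are faster than shear
waves and one third order elastic constant is nonzero, there are unstable time
periodic solutions of size $C/\log(1/\nu)$. The instability is the decay of an
outgoing longitudinal wave into an outgoing and an incoming shear wave. The null
condition does not prevent it, and for $\nu=0$ it gives an exponentially growing
mode at every small amplitude.
\end{abstract}

\noindent
\textbf{Keywords:} nonlinear elastic waves, vanishing viscosity, time periodic
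solution, stability threshold, parametric instability\\
\textbf{MSC2020:} Primary 35L72; Secondary 35B10, 35B35, 74J30

\section{Introduction}

We study the system
\begin{equation}\label{eq:main}
\partial_t^2u-\mu\Delta u-(\lambda+\mu)\nabla\dv u-\nu\Delta\partial_tu=F(u)+g,
\qquad t\in\R,\quad x\in\R^3,
\end{equation}
for a displacement $u(t,x)\in\R^3$. Here $\mu>0$, $\lambda+2\mu>0$,
$0\le\nu\le1$, and the force $g$ has period $T$ in $t$. The nonlinearity is the
quadratic part of the elastic force of an isotropic hyperelastic material. That
is, $F(u)=N(u,u)$, where
\begin{equation}\label{eq:N}
N(u,v)=\dv G(u,v),\qquad G(u,v):H=B(\nabla u,\nabla v,H)\quad(H\in\R^{3\times3}),
\end{equation}
$(\nabla u)_{ij}=\partial_ju_i$, and $B$ is a symmetric trilinear form which is
unchanged when its three arguments are conjugated by the same orthogonal matrix.
The cubic part of the stored energy is $\frac13B(\nabla u,\nabla u,\nabla u)$.
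Two constants govern the interaction of collinear waves. For orthonormal
$\omega,e\in\R^3$ they are
\[
\beta_L=B(\omega\otimes\omega,\omega\otimes\omega,\omega\otimes\omega),\qquad
\beta_T=B(\omega\otimes\omega,e\otimes\omega,e\otimes\omega).
\]

For $g=0$ and $\nu=0$, small solutions exist almost globally \cite{John,KS}.
They are global under the null condition $\beta_L=0$, by the theorems of Agemi
\cite{Agemi} and Sideris \cite{Sideris}. For $g=0$ and fixed $\nu>0$, small
solutions are global without this condition; see Ponce \cite{Ponce} and
Kagei--Takeda \cite{KT1}. Jonov--Sideris \cite{JS} followed the dependence on
$\nu$ for the equation with one wave speed. When the non-null terms have size
one, their global result requires data of size $\varepsilon\ll\nu$. Results
uniform in $\nu$ are known for unforced incompressible materials, which have a
built-in null structure \cite{Kessenich,CLLM}.

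Time periodic solutions of \eqref{eq:main} were constructed by Kagei--Takeda
\cite{KT}, who also proved their stability, with sharp decay rates. In that work
$\nu>0$ is fixed and the force is small in a way that depends on $\nu$. The proof
uses the decay and smoothing of the viscous semigroup, which are lost as
$\nu\to0$. Since elastic solids are weakly damped, two questions remain. How
large may the force be when $\nu$ is small? Does the null condition give
stability uniformly in $\nu$, as the unforced theory suggests?

We answer both. Put $\Lambda=1+\log(1/\nu)$. In norms which contain no negative
power of $\nu$, we prove the following.
\begin{itemize}
\item If $\|g\|\le c/\Lambda$, there is a time periodic solution. It is
asymptotically stable under perturbations of size $c/\Lambda$ (Theorems
\ref{thm:ex} and \ref{thm:st}). For $g=0$ this gives global existence for data
of size $c/\Lambda$, to be compared with the size $c\nu$ in \cite{JS}.
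\item If $\lambda+\mu>0$ and $\beta_T\ne0$, an outgoing spherical longitudinal
wave of small amplitude $\varepsilon$ is unstable once $\varepsilon\log(1/\nu)$
exceeds an explicit constant (Theorem \ref{thm:un}). This includes $\nu=0$ and
materials with $\beta_L=0$.
\end{itemize}
Thus the threshold has the order $1/\Lambda$, and the answer to the second
question is no. In comparison with \cite{KT}, we use the hyperelastic form
\eqref{eq:N} and more derivatives of the data, including angular ones.

We explain the origin of the logarithm. A force of size $\varepsilon$ radiates a
wave of size $\varepsilon r^{-1}e^{-c\nu r}$, where $r=|x|$. Its energy, of order
$\varepsilon^2/\nu$, is large. Its integral along a ray is only of order
$\varepsilon\Lambda$. We therefore use local energy estimates in the region
$r\le1/\nu$, which consists of about $\Lambda$ dyadic shells, and the dissipation
outside it. This follows the method of Keel--Smith--Sogge \cite{KSS}, with
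$1/\nu$ in the role of the lifespan. The multipliers are those of
\cite{Sterbenz,MS}. Estimates of this type for inviscid elastic waves were
obtained by Hidano--Zha \cite{HZ}. To reach the first power of $\Lambda$ we need
two estimates without any loss in $\nu$: one for the Lam\'e system with variable
coefficients, and the bound $|\nabla u|\lesssim r^{-1}$ for periodic solutions.

The instability comes from a three wave resonance. Let $\sigma<1$ be the ratio of
the shear speed to the longitudinal speed. An outgoing longitudinal wave of
frequency $1$ couples an outgoing shear wave of frequency $(1+\sigma)/2$ to an
incoming shear wave of frequency $(1-\sigma)/2$. For a mode with growth rate
$\zeta$, the two amplitudes formally satisfy
\begin{equation}\label{eq:model}
A_+'=-\zeta A_++\gamma A_-,\qquad A_-'=\zeta A_--\gamma A_+,\qquad
\gamma(r)\sim\varepsilon/r .
\end{equation}
The resonance is known for plane waves in nonlinear ultrasonics \cite{JK,CTZJQ}.
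The system \eqref{eq:model} is that of the backward wave oscillator of Kroll
\cite{Kroll} and Harris \cite{Harris}, which starts to oscillate when
$\int\gamma\,dr$ reaches $\pi/2$. For an undamped spherical wave this integral
diverges. The resulting growth rate is $e^{-C/\varepsilon}$, whereas the terms
dropped in \eqref{eq:model} are of order $\varepsilon$ and contain derivatives of
top order. The main work in the instability proof is to control these terms.

Section 2 states the results, and Section 3 collects elementary inequalities.
Section 4 contains the linear estimates. Existence, stability and instability are
proved in Sections 5, 6 and 7.

\section{Main results}

\subsection{Notation}
We write $r=|x|$, $\omega=x/r$, $\jx=(1+r^2)^{1/2}$,
$\partial=(\partial_t,\nabla)$, $\T=\R/T\mathbb Z$, $c_1=\sqrt{\lambda+2\mu}$ and
$c_2=\sqrt\mu$. The left side of \eqref{eq:main} is $\cP u$. The norm of
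$L^p(\R^3)$ is $\|\cdot\|_p$, and $\dot H^1=\{u\in L^6:\nabla u\in L^2\}$.
Unless $\nu=0$ is mentioned, $0<\nu\le1$. The constants $c$, $C$ and those in
$\lesssim$ do not depend on $\nu$ or on the time interval. Constants $C_\nu$ may
depend on $\nu$.

Let $\Omega=x\times\nabla$, $\tilde\Omega_ju=\Omega_ju-e_j\times u$,
$Z=(\nabla,\tilde\Omega)$ and $\Gamma=(\partial_t,Z)$. By $\Gamma^\alpha$ or
$Z^\alpha$ we mean any product of $|\alpha|$ of these fields. They generate
symmetries of the equation, so
\begin{equation}\label{eq:leib}
\Gamma\cP=\cP\Gamma,\qquad \Gamma N(u,v)=N(\Gamma u,v)+N(u,\Gamma v).
\end{equation}

Let $I$ be either $\T$ or a compact interval $[t_0,t_1]$, and let $\|\cdot\|$ be
the norm of $L^2(I\times\R^3)$. With $S_0=\{r<2\}$ and
$S_j=\{2^j\le r<2^{j+1}\}$ for $j\ge1$, the local energy norm and its dual
(cf.\ \cite{AH}) are
\[
\|f\|_{LE}=\sup_{j}2^{-j/2}\|f\|_{L^2(I\times S_j)},\qquad
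\|f\|_{LE^*}=\sum_{j}2^{j/2}\|f\|_{L^2(I\times S_j)} .
\]
Put $E[u](t)=\|\partial u(t)\|_2+\nu\|\nabla^2u(t)\|_2$, $E_0[u]=E[u](t_0)$, and
\[
\|u\|_X=\|\partial u\|_{LE}+\nu^{1/2}\|\nabla\partial u\|+\sup_IE[u],\qquad
\|u\|_{X_k}=\sum_{|\alpha|\le k}\big(\|Z^\alpha u\|_X+\|\nabla Z^\alpha u\|_X\big).
\]
\emph{When $I=\T$, we omit the term $\sup_IE$, put $E_0=0$, and use $\Gamma$ in
place of $Z$.} For periodic functions we also set
\[
|u|_k=\sum_{|\alpha|\le k}\sup_{t,x}\jx|\nabla\Gamma^\alpha u|,\qquad
\|g\|_{G_k}=\sum_{|\alpha|\le k+1}\|\Gamma^\alpha g\|_{LE^*}.
\]
The last norm is finite if $|\Gamma^\alpha g|\lesssim\jx^{-p}$ for some $p>2$.

\subsection{Formulation of the problem}
Define
\[
\cY_0=L^2(\T;H^1\cap\dot H^{-1}),\qquad
\cX_0=\{u\in H^1(\T;\dot H^1\cap\dot H^3):\cP u\in\cY_0\}.
\]
Let $\cX_k$ and $\cY_k$ be the Hilbert spaces of functions whose
$\Gamma$-derivatives of order at most $k$ lie in $\cX_0$ and $\cY_0$. These
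spaces only fix the class of functions. No smallness will be required in them.

A perturbation $w$ of a periodic solution $u_{per}$ satisfies
\begin{equation}\label{eq:pert}
\cP w=2N(u_{per},w)+N(w,w),\qquad (w,\partial_tw)|_{t=0}=(w_0,w_1).
\end{equation}
We write $\mathbf w=(w,\partial_tw)$. The phase space $\cH_m$ consists of the
pairs with $(Z^\alpha w_0,Z^\alpha w_1)\in(\dot H^1\cap\dot H^3)\times H^1$ for
$|\alpha|\le m$, with the norm
\[
\|(w_0,w_1)\|_{\cH_m}=\sum_{|\alpha|\le m}
\|(\nabla Z^\alpha w_0,\,Z^\alpha w_1,\,\nu\nabla^2Z^\alpha w_0)\|_{H^1}.
\]
We call $u_{per}$ \emph{unstable} if there is $d>0$ such that \eqref{eq:pert} has
solutions with arbitrarily small data in $\cH_m$ for which
$\|\mathbf w(t)\|_{\cH_m}\ge d$ at some time. Throughout, $m\ge7$ is a fixed
integer and $\ell=m+6$.

\subsection{Statements of main results}
In the first two theorems the constants depend only on $\lambda,\mu,B,T$ and $m$.

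\begin{thm}\label{thm:ex}
There are $\varepsilon_0,C_0>0$ with the following property. If $0<\nu\le1$,
$g\in\cY_\ell$ and $\|g\|_{G_\ell}\le\varepsilon_0/\Lambda$, then \eqref{eq:main}
has a $T$-periodic solution $u_{per}\in\cX_\ell$ with
\begin{equation}\label{eq:exbound}
\|u_{per}\|_{X_\ell}+|u_{per}|_{\ell-4}\le C_0\|g\|_{G_\ell}.
\end{equation}
It is the only solution in $\cX_0$ with $|u|_2\le C_0\varepsilon_0/\Lambda$.
\end{thm}

\begin{thm}\label{thm:st}
There are $\varepsilon_1\in(0,\varepsilon_0]$ and $C>0$ with the following
property. If $0<\nu\le1$, $g\in\cY_\ell$ and
\[
\|g\|_{G_\ell}+\|(w_0,w_1)\|_{\cH_m}\le\varepsilon_1/\Lambda,
\]
then \eqref{eq:pert} has a unique solution $\mathbf w\in C([0,\infty);\cH_m)$, and
\[
\sup_{t\ge0}\|\mathbf w(t)\|_{\cH_m}\le C\|(w_0,w_1)\|_{\cH_m},\qquad
\lim_{t\to\infty}\|\mathbf w(t)\|_{\cH_m}=0 .
\]
If also $\nabla w_0,w_1\in L^1$, of any size, then
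$\|\partial w(t)\|_2=O(t^{-3/4})$ as $t\to\infty$, with a constant depending on
$\nu$ and the data.
\end{thm}

For the instability theorem we assume $\lambda+\mu>0$ and $\beta_T\ne0$. We
choose units in which $\mu=1$ and $T=2\pi$. This multiplies $\nu$ and $B$ by
fixed constants. Put
\[
\sigma=\frac{c_2}{c_1}\in(0,1),\qquad K_*=\frac{2\pi}{\sqrt{1-\sigma^2}},\qquad
k=(c_1^2+i\nu)^{-1/2}=s-i\delta .
\]
Then $s=\sigma+O(\nu)$ and $c\nu\le\delta\le C\nu$. Fix a smooth nondecreasing
function $\chi$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For
$r_0\ge2$ consider the outgoing longitudinal wave
\begin{equation}\label{eq:ueps}
u_\varepsilon=-\frac{\varepsilon}{\beta_T}\,\chi\Big(\frac r{r_0}\Big)
\re\Big(k^{-2}\,\nabla\frac{e^{i(t-kr)}}{r}\Big).
\end{equation}
It solves \eqref{eq:main} with the force
$g_\varepsilon=\cP u_\varepsilon-F(u_\varepsilon)
=\varepsilon g^{(1)}+\varepsilon^2g^{(2)}$.
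The gradient in \eqref{eq:ueps} is annihilated by $\cP$ for $r>0$. Hence
$g^{(1)}$ is supported in $r_0\le r\le2r_0$, and its derivatives are bounded
uniformly in $\nu$. Write $u_\varepsilon=U(t,r)\omega$, so that
\begin{equation}\label{eq:gradu}
\nabla u_\varepsilon=U_r\,\omega\otimes\omega+r^{-1}U(I_3-\omega\otimes\omega).
\end{equation}
The field $F(u_\varepsilon)$ is radial by isotropy. It equals
$\beta_L\partial_r(U_r^2)\omega$ up to quadratic terms with a further factor
$r^{-1}$. Thus
$|\Gamma^\alpha g^{(2)}|\lesssim(|\beta_L|\jx^{-2}+\jx^{-3})e^{-2\delta r}$, and
for fixed $r_0$ and $\varepsilon\le1$,
\begin{equation}\label{eq:size}
|u_\varepsilon|_{\ell-4}\lesssim\varepsilon,\qquad
\|g_\varepsilon\|_{G_\ell}\lesssim\varepsilon+|\beta_L|\varepsilon^2\Lambda .
\end{equation}

\begin{thm}\label{thm:un}
Let $\lambda+\mu>0$ and $\beta_T\ne0$. There is $r_0\ge2$ such that for every
$K>K_*$ there is $\varepsilon_2>0$ with the following property. If
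\[
0<\varepsilon\le\varepsilon_2,\qquad 0\le\nu\le e^{-K/\varepsilon},
\]
then the linearized equation $\cP w=2N(u_\varepsilon,w)$ has a solution
$w=e^{zt}\tilde w$ with
\[
0\ne\tilde w\in H^1(\T\times\R^3;\mathbb C^3),\qquad
c\,e^{-K_*/\varepsilon}\le\re z\le Ce^{-K_*/\varepsilon}.
\]
If $\nu>0$, then $u_\varepsilon$ is unstable for the nonlinear equation.
\end{thm}

Let $\varepsilon_*(\nu)$ be the infimum of $\|g\|_{G_\ell}+|u|_{\ell-4}$ over all
pairs $(g,u)\in\cY_\ell\times\cX_\ell$ in which $u$ is an unstable solution of
\eqref{eq:main}. Theorems \ref{thm:ex} and \ref{thm:st} bound it from below.
Theorem \ref{thm:un} with $K=2K_*$ and $\varepsilon=K/\log(1/\nu)$, together with
\eqref{eq:size}, bounds it from above.

\begin{cor}
If $\lambda+\mu>0$ and $\beta_T\ne0$, then for all small $\nu>0$
\[
\frac{c}{\log(1/\nu)}\le\varepsilon_*(\nu)\le\frac{C}{\log(1/\nu)} .
\]
\end{cor}

The tail $g^{(2)}$ of the force is not the cause of the instability. If $B$
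vanishes on symmetric matrices, testing against radial fields shows that
$g^{(2)}=0$. Then the null condition holds and $g_\varepsilon$ is supported in a
fixed annulus. An example is the cubic part of the frame indifferent energy
$\frac\lambda2(\tr(V-I_3))^2+\mu|V-I_3|^2$, where
$V^2={}^t(I_3+\nabla u)(I_3+\nabla u)$; it has $\beta_T=(\lambda+\mu)/4$.
We do not determine the threshold when $\beta_T=0$ or $\lambda+\mu\le0$.

\section{Preliminaries}

\begin{lem}\label{lem:riesz}
Products of Riesz transforms are bounded in the norms $LE$ and $LE^*$.
\end{lem}
\begin{proof}
Such an operator maps $L^2(S_j)$ to $L^2(S_i)$ with norm $O(2^{-3|i-j|/2})$. For
$|i-j|\le1$ this is the $L^2$ bound. Otherwise it is the Hilbert--Schmidt bound
for a kernel of size $|x-y|^{-3}$. Now sum over the shells.
\end{proof}

\begin{lem}\label{lem:sob}
For $f$ on $\R^3$ and on $\T\times\R^3$, respectively,
\[
\jx|f|\lesssim\sum_{|\alpha|\le2}\|Z^\alpha f\|_2,\qquad
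\jx|f|\lesssim\sum_{|\alpha|\le3}\sup_{R\ge0}
\|\Gamma^\alpha f\|_{L^2(\T\times\{R<r<R+1\})}.
\]
\end{lem}
\begin{proof}
For $r\ge1$ apply the Sobolev inequality on $(R,R+1)\times\mathbb S^2$ or
$\T\times(R,R+1)\times\mathbb S^2$, and use $dx=r^2\,dr\,d\omega$. For $r\le1$
apply it on the unit ball.
\end{proof}

We measure source terms by
\[
\|f\|_Y=\inf\big\{\|f_0\|_{LE^*}+\nu^{-1/2}\|G\|_{L^2(I;H^1)}:f=f_0+\dv G\big\},
\qquad \|f\|_{Y_0}=\|f\|_Y+\|\nabla f\|_Y,
\]
and coefficients by $|v|_*=\sup\jx(|\nabla v|+|\nabla^2v|+|\nabla^3v|)$. The next
lemma is the only source of the factor $\Lambda$.

\begin{lem}\label{lem:log}
We have
\begin{gather}
\|\jx^{-1}f\|\lesssim\|f\|_{LE},\qquad
\|\jx^{-1/2}f\|^2\lesssim\Lambda\|f\|_{LE}^2+\nu\|f\|^2,\label{eq:log1}\\
\|\dv G\|_Y\lesssim\Lambda\,\big\|\jx(|G|+|\nabla G|)\big\|_{LE},\label{eq:log2}\\
\|N(v,u)\|_Y\lesssim\Lambda|v|_*\|u\|_{X_0},\qquad
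\|N(v,u)\|_{Y_0}\lesssim\Lambda|v|_*\|u\|_{X_1},\label{eq:prod}\\
\|G(v,u)\|_{L^2(I;H^2)}\le C_\nu|v|_*\|u\|_{X_0}.\label{eq:prodnu}
\end{gather}
\end{lem}
\begin{proof}
For \eqref{eq:log1}, sum over the shells and note that $O(\Lambda)$ of them meet
$\{r\le2/\nu\}$. For \eqref{eq:log2}, let $A$ be the $LE$ norm on the right. By a
smooth cutoff write $G=G_0+G_1$, with supports in $r\le2/\nu$ and $r\ge1/\nu$.
Each shell contributes $O(A)$ to $\|\dv G_0\|_{LE^*}$, while
$\|G_1\|_{L^2(I;H^1)}^2\lesssim A^2\sum_{2^{j+1}\ge1/\nu}2^{-j}\lesssim\nu A^2$.
The product rule and \eqref{eq:log2} give \eqref{eq:prod}. The product rule and
\eqref{eq:log1} give \eqref{eq:prodnu}.
\end{proof}

We also use the following theorem of Henry \cite[Theorem 5.1.5]{Henry}.

\begin{lem}\label{lem:henry}
Let $\mathcal T$ be a continuous map from a neighborhood of $0$ in a real Banach
space into that space. Suppose $\mathcal Tx=\mathcal Mx+O(\|x\|^2)$, where
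$\mathcal M$ is a bounded linear operator with spectral radius greater than $1$.
Then there are $d>0$ and arbitrarily small $x$ such that, for some $n$, the
iterate $\mathcal T^nx$ is defined and has norm at least $d$.
\end{lem}

\section{Linear estimates uniform in the viscosity}

\subsection{The scalar operator}
Let $\Box=\partial_t^2-c^2\Delta-\nu\Delta\partial_t$ act on each component of a
vector $\phi$. The speed $c\in\{c_1,c_2\}$ may depend on the component. Assume
that $\phi\in C(I;\dot H^1\cap\dot H^2)$, $\phi_t\in C(I;L^2)\cap L^2(I;H^1)$ and
$\Box\phi\in L^2(I\times\R^3)$. The identities below then follow by
mollification from the smooth case. Put
\[
[\phi]=\|\phi\|_X+\|\jx^{-1}\phi\|_{LE},\qquad M_R=\frac{x\cdot\nabla+1}{r+R}.
\]
In what follows $M$ ranges over $\partial_t$, $\nu\Delta$ and $M_R$ with
$R\ge1$. The set $J$ is $\T$ if $I=\T$, and ranges over the intervals
$[t_0,t]\subset I$ otherwise.

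\begin{lem}\label{lem:scalar}
We have
\begin{align}
[\phi]^2&\lesssim E_0[\phi]^2+\sup_{M,J}
\Big|\int_J\!\int\Box\phi\cdot M\phi\,dx\,dt\Big|,\label{eq:mult}\\
\Big|\int_J\!\int f\cdot M\phi\,dx\,dt\Big|&\lesssim\|f\|_Y[\phi].\label{eq:pair}
\end{align}
In particular, $[\phi]\lesssim E_0[\phi]+\|\Box\phi\|_Y$.
\end{lem}
\begin{proof}
Note that
\begin{equation}\label{eq:Mbound}
|M_R\phi|\lesssim|\nabla\phi|+\jx^{-1}|\phi|,\qquad
|\nabla M_R\phi|\lesssim|\nabla^2\phi|+\jx^{-1}\big(|\nabla\phi|+\jx^{-1}|\phi|\big).
\end{equation}
So $\|M\phi\|_{LE}+\nu^{1/2}\|\nabla M\phi\|\lesssim[\phi]$ for $M=M_R$, and also
for $M=\partial_t$. This gives \eqref{eq:pair} for these multipliers. For
$M=\nu\Delta$ use $\|f\|\lesssim\|f\|_Y$.

Let $\mathcal S$ be the right side of \eqref{eq:mult}. Each component satisfies
\begin{equation}\label{eq:energy}
\begin{split}
\tfrac12\tfrac d{dt}\big(\|\phi_t\|_2^2+c^2\|\nabla\phi\|_2^2\big)
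+\nu\|\nabla\phi_t\|_2^2&=(\Box\phi,\phi_t),\\
\tfrac12\tfrac d{dt}\big(\|\phi_t-\nu\Delta\phi\|_2^2+c^2\|\nabla\phi\|_2^2\big)
+\nu c^2\|\Delta\phi\|_2^2&=(\Box\phi,\phi_t-\nu\Delta\phi).
\end{split}
\end{equation}
Summing over components, we get $\nu\|\nabla\partial\phi\|^2\lesssim\mathcal S$.
On an interval we also get $\sup E[\phi]^2\lesssim\mathcal S$.

Let $b(r)$ be bounded and Lipschitz with $b(0)=0$, and let
$M^b=b(\partial_r+1/r)$. Since $rM^b\phi=b\,\partial_r(r\phi)$, integration by
parts in polar coordinates gives
\begin{equation}\label{eq:mor}
\begin{split}
(\Box\phi,M^b\phi)={}&\frac d{dt}(\phi_t,M^b\phi)+\nu(\nabla\phi_t,\nabla M^b\phi)\\
&+\int\Big\{\frac{b'}2\Big(\phi_t^2+c^2\big(\phi_r+\frac\phi r\big)^2\Big)
+c^2\Big(\frac br-\frac{b'}2\Big)\frac{|\Omega\phi|^2}{r^2}\Big\}dx .
\end{split}
\end{equation}
Take $b=r/(r+R)$ with $R=2^j$, so that $M^b=M_R$. Then $b/r\ge b'=R(r+R)^{-2}$,
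and
\[
\int b'\Big(\phi_r+\frac\phi r\Big)^2dx
=\int\Big(b'\phi_r^2+\frac{2R}{r(r+R)^3}\phi^2\Big)dx .
\]
Hence the last line of \eqref{eq:mor} controls
$2^{-j}\int_{S_j}(|\partial\phi|^2+\jx^{-2}\phi^2)\,dx$. Integrate over $I$ and
sum over components. The endpoint terms are absent on $\T$, and are
$O(\sup E[\phi]^2)$ on an interval by Hardy's inequality. The viscous term is
$O(\mathcal S^{1/2}[\phi])$. Thus
$[\phi]^2\lesssim\mathcal S+\mathcal S^{1/2}[\phi]$, which proves \eqref{eq:mult}.
\end{proof}

\subsection{The Lam\'e system with variable coefficients}
We call $u$ \emph{regular} if $u\in C(I;\dot H^1\cap\dot H^3)$,
$u_t\in C(I;H^1)\cap L^2(I;H^2)$ and $\cP u\in L^2(I;H^1)$. Let $\Pi_1$ and
$\Pi_2$ be the projections onto gradients and onto divergence free fields. On the
range of $\Pi_j$, the operator $\cP$ is $\Box$ with speed $c_j$. The projections
are bounded in $Y$ by Lemma \ref{lem:riesz}. So for regular $u$,
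\begin{equation}\label{eq:level0}
\|u\|_X\le[\Pi_1u]+[\Pi_2u]\lesssim E_0[u]+\|\cP u\|_Y .
\end{equation}

\begin{prop}\label{prop:var}
There is $\eta_0>0$, independent of $\nu$ and $I$, with the following property.
If
\[
\eta:=|v|_*+\sup\jx|\nabla v_t|\le\eta_0/\Lambda,
\]
$u$ is regular and $\cP u=N(v,u)+f$, then
\[
\|u\|_{X_0}\lesssim E_0[u]+E_0[\nabla u]+\|f\|_{Y_0}.
\]
\end{prop}
\begin{proof}
Write $V=N(v,u)=\dv(h\nabla u)$. Here $h(t,x)$ is a symmetric linear map on
matrices, and $|h|+|\partial h|+|\nabla^2h|\lesssim\eta\jx^{-1}$. By
\eqref{eq:level0} and \eqref{eq:prod},
\begin{equation}\label{eq:var0}
\|u\|_X\lesssim E_0[u]+\|f\|_Y+\eta\Lambda\|u\|_{X_0}.
\end{equation}

Let $Du=(\dv u,\curl u)$. Then $\Box Du=DV+Df$, with speed $c_1$ in the first
component and $c_2$ in the others. Since $\Delta u=\nabla\dv u-\curl\curl u$,
Lemma \ref{lem:riesz} gives $\|\nabla u\|_X\lesssim\|Du\|_X$. Also
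$[\nabla u]\lesssim\|u\|_{X_0}$. We claim that
\begin{equation}\label{eq:claim}
\Big|\int_J\!\int DV\cdot MDu\,dx\,dt\Big|\lesssim\eta\Lambda\|u\|_{X_0}^2 .
\end{equation}
Given this, Lemma \ref{lem:scalar} yields
\[
\|\nabla u\|_X^2\lesssim E_0[\nabla u]^2+\|\nabla f\|_Y\|u\|_{X_0}
+\eta\Lambda\|u\|_{X_0}^2 .
\]
Together with \eqref{eq:var0}, this proves the proposition for small $\eta_0$.

For $M=\nu\Delta$, the claim follows from
$\nu^{1/2}\|\nabla V\|\lesssim\eta\|u\|_{X_0}$. For the other multipliers we use
the algebraic identity (repeated indices are summed)
\[
DV\cdot MDu=\partial_kV\cdot M\partial_ku
+\big(\partial_iV_i\,M\partial_ju_j-\partial_jV_i\,M\partial_iu_j\big).
\]
The integral of the bracket over $\R^3$ is
$-\int V_i([\partial_i,M]\partial_ju_j-[\partial_j,M]\partial_iu_j)\,dx$. This
integrand is bounded by
\begin{equation}\label{eq:short}
C\eta\jx^{-2}(|\nabla u|+|\nabla^2u|)^2,
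\end{equation}
whose space-time integral is $O(\eta\|u\|_{X_0}^2)$ by \eqref{eq:log1}.

Next, with $\psi=\partial_ku$, we have
$\partial_kV=\dv(h\nabla\psi)+\dv((\partial_kh)\nabla u)$. The second term
contributes $O(\eta\Lambda\|u\|_{X_0}^2)$, by \eqref{eq:log2} and \eqref{eq:pair}.
For the first term, the symmetry of $h$ gives
\begin{align*}
\int\dv(h\nabla\psi)\cdot\psi_t\,dx
&=-\frac12\frac d{dt}\int h\nabla\psi:\nabla\psi\,dx
+\frac12\int h_t\nabla\psi:\nabla\psi\,dx,\\
\int\dv(h\nabla\psi)\cdot M_R\psi\,dx
&=\frac12\int\partial_i\Big(\frac{x_ih}{r+R}\Big)\nabla\psi:\nabla\psi\,dx+\cdots,
\end{align*}
where the dots have an integrand bounded by \eqref{eq:short}. The total time
derivative contributes $0$ on $\T$ and $O(\eta\sup E[\nabla u]^2)$ on an
interval. The remaining terms contribute $O(\eta\|\jx^{-1/2}\nabla^2u\|^2)$. Now
\eqref{eq:claim} follows from \eqref{eq:log1}.
\end{proof}

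\subsection{Pointwise estimates for periodic solutions}
On the range of $\Pi_j$, the symbol of $\cP$ is
$p=c_j^2|\xi|^2-\tau^2+i\nu\tau|\xi|^2$. For $\tau\in\frac{2\pi}T\mathbb Z$, its
real and imaginary parts show that $\tau^2+(1+|\tau|)|\xi|^2\le C_\nu|p|$. Hence
$\cP:\cX_k\to\cY_k$ is an isomorphism, and the elements of $\cX_0$ are regular.
Writing $f=\dv\nabla\Delta^{-1}f$, we also see that
$\|f\|_{Y_0}\le C_\nu\|f\|_{\cY_0}$.

\begin{prop}\label{prop:point}
If $u\in\cX_{k+4}$, then
$|u|_k\lesssim\sum_{|\alpha|\le k+4}\|\Gamma^\alpha\cP u\|_Y$.
\end{prop}
\begin{proof}
Let $\phi$ be a component of $\Pi_ju$, and let
$A=\sum_{|\alpha|\le1}\|\Gamma^\alpha\cP u\|_Y$. By \eqref{eq:level0},
$[\phi]+[\Omega\phi]+\|\Box\phi\|_Y\lesssim A$. Let $\|\cdot\|_{(R)}$ be the norm
of $L^2(\T\times\{R<r<R+1\})$. By Lemma \ref{lem:sob} and commutation with
$\Gamma$, it suffices to prove that $\|\nabla\phi\|_{(R)}\lesssim A$ for all
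$R\ge0$. For $R\le1$ this is contained in the bound for $[\phi]$.

Let $R\ge1$. The fundamental theorem of calculus in $r$ gives
\[
\|r^{-1}\phi\|_{(R)}^2\lesssim
\int_\T\int_{R<r<2R}\big(R^{-3}\phi^2+R^{-1}|\nabla\phi|^2\big)\,dx\,dt
\lesssim A^2,
\]
and likewise $\|r^{-1}\Omega\phi\|_{(R)}\lesssim A$. It remains to bound $\phi_r$.
Use \eqref{eq:mor} with $b=\min\{1,(r-R)_+\}$. As in \eqref{eq:Mbound},
\[
\|M^b\phi\|_{LE}+\nu^{1/2}\|\nabla M^b\phi\|\lesssim A+\|\phi_r\|_{(R)} .
\]
So after integration over $\T$, the source term and the viscous term are
$O(A(A+\|\phi_r\|_{(R)}))$. The negative part of the angular term is supported in
$R<r<R+1$, and is therefore $O(A^2)$. We obtain
$\|\phi_r\|_{(R)}^2\lesssim A^2+A\|\phi_r\|_{(R)}$, as required.
\end{proof}

\section{Existence and regularity}

We prove Theorem \ref{thm:ex}. Here $I=\T$, and
$\tn u=\|u\|_{X_\ell}+|u|_{\ell-4}$.

\subsection{The a priori estimate}
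Let $u\in\cX_\ell$ solve \eqref{eq:main}, with $2\tn u\le\eta_0/\Lambda$. By
\eqref{eq:leib}, for $1\le|\alpha|\le\ell$,
\[
\cP\Gamma^\alpha u=N(2u,\Gamma^\alpha u)+\Gamma^\alpha g
+\sum N(\Gamma^\beta u,\Gamma^\gamma u),
\]
where $1\le|\beta|\le|\gamma|\le\ell-1$ and $|\beta|\le\ell/2$ in the sum. Since
$\ell/2+2\le\ell-4$, we have $|\Gamma^\beta u|_*\le|u|_{\ell-4}$. By
\eqref{eq:prod}, the sum is $O(\Lambda\tn u^2)$ in $Y_0$. Apply Proposition
\ref{prop:var} with $v=2u$, and with $v=u$ for $\alpha=0$. This gives
$\|u\|_{X_\ell}\lesssim\|g\|_{G_\ell}+\Lambda\tn u^2$.

The first inequality in \eqref{eq:prod} gives
$\|\Gamma^\alpha N(u,u)\|_Y\lesssim\Lambda\tn u^2$ for $|\alpha|\le\ell$. So
Proposition \ref{prop:point} gives the same bound for $|u|_{\ell-4}$. Absorbing
the quadratic term, we find $C_0$ and $\eta_1\le\eta_0/2$, independent of $\nu$,
such that every solution in $\cX_\ell$ satisfies
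\begin{equation}\label{eq:apriori}
\tn u\le\eta_1/\Lambda\quad\Longrightarrow\quad\tn u\le C_0\|g\|_{G_\ell}.
\end{equation}
We set $\varepsilon_0=\eta_1/(2C_0)$.

\subsection{Construction of the solution}
Now $\nu$ is fixed. For $u\in\cX_0$ we have $\nabla u\in C(\T;H^2)$, and $H^2$ is
an algebra. So $N:\cX_k\times\cX_k\to\cY_k$ is bounded for $k=0$, and then for
all $k$ by \eqref{eq:leib}. Propositions \ref{prop:var} and \ref{prop:point} give
$\tn u\le C_\nu\|u\|_{\cX_\ell}$.

Let $\Sigma$ be the set of $\theta\in[0,1]$ for which $\cP u=N(u,u)+\theta g$ has
a solution $u\in\cX_\ell$ with $\tn u\le\eta_1/(2\Lambda)$. It contains $0$. By
\eqref{eq:prodnu}, $\|N(u,u)\|_{\cY_\ell}\le C_\nu\tn u^2$, so these solutions
are bounded in $\cX_\ell$. Any sequence of them has a subsequence which converges
weakly in $\cX_\ell$ and whose gradients converge locally uniformly. Hence
$\Sigma$ is closed.

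To see that $\Sigma$ is open, let $u$ be one of these solutions. For
$w\in\cX_\ell$ and $0\le\theta'\le1$, put $f=\cP w-2\theta'N(u,w)$. Proposition
\ref{prop:var} gives $\|w\|_{X_0}\le C_\nu\|f\|_{\cY_0}$. Then \eqref{eq:prodnu}
gives $\|w\|_{\cX_0}\le C_\nu\|f\|_{\cY_0}$. Apply this to $\Gamma^\alpha w$. By
\eqref{eq:leib} and the boundedness of $N$,
\[
\|w\|_{\cX_k}\le C_\nu\big(\|f\|_{\cY_k}+\|u\|_{\cX_\ell}\|w\|_{\cX_{k-1}}\big),
\qquad1\le k\le\ell .
\]
Thus $\|w\|_{\cX_\ell}\le C_\nu\|f\|_{\cY_\ell}$, uniformly in $\theta'$. By the
method of continuity, $\cP-2N(u,\cdot):\cX_\ell\to\cY_\ell$ is an isomorphism.
The implicit function theorem gives solutions for nearby $\theta$ with
$\tn u\le\eta_1/\Lambda$. By \eqref{eq:apriori} these values of $\theta$ lie in
$\Sigma$. Therefore $1\in\Sigma$, and \eqref{eq:apriori} gives \eqref{eq:exbound}.

If $u$ and $u'$ are two solutions as in the uniqueness statement, then
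$\cP(u-u')=N(u+u',u-u')$ and $|u+u'|_2\le\eta_0/\Lambda$. Proposition
\ref{prop:var} gives $u=u'$. This proves Theorem \ref{thm:ex}.

\section{Stability}

\subsection{Local solutions}\label{sec:local}
Let $u_{per}\in\cX_\ell$ be any periodic solution. For the free equation, the two
energies in \eqref{eq:energy} are nonincreasing at each frequency $\xi$, and tend
to $0$ when $\xi\neq0$. By dominated convergence, the free flow is a strongly
continuous semigroup on $\cH_m$ whose orbits tend to $0$. Since $H^2$ is an
algebra, the map
\[
(w_0,w_1)\mapsto\big(0,\,2N(u_{per}(t),w_0)+N(w_0,w_0)\big)
\]
is the sum of a bounded linear and a bounded quadratic map on $\cH_m$. It is
continuous and periodic in $t$. So for fixed $\nu>0$, Picard iteration gives a
unique solution of \eqref{eq:pert}, which continues as long as its $\cH_m$ norm
is bounded. By \eqref{eq:energy}, $Z^\alpha w$ is regular for $|\alpha|\le m$.
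The time $T$ map is defined and continuous near $0$. It differs from the time $T$
map of the linearized equation by $O(\|\mathbf w(0)\|_{\cH_m}^2)$.

\subsection{Uniform bounds}
Assume the hypotheses of Theorem \ref{thm:st}. Let $A(t_1)=\|w\|_{X_m}$ on
$I=[0,t_1]$. This is continuous in $t_1$, and $A(0)$ is comparable to
$\|(w_0,w_1)\|_{\cH_m}$. By Lemma \ref{lem:sob} and \eqref{eq:exbound},
\[
\sup\jx|\nabla w_t|+\sum_{|\beta|\le m-4}|Z^\beta w|_*\lesssim A,\qquad
\sup\jx|\nabla\partial_tu_{per}|+\sum_{|\beta|\le m}|Z^\beta u_{per}|_*
\lesssim\frac{\varepsilon_1}\Lambda .
\]
We have $\cP w=N(2u_{per}+w,w)$. For $1\le|\alpha|\le m$,
\[
\cP Z^\alpha w=N(2u_{per}+2w,Z^\alpha w)+\sum N(Z^\beta u_{per},Z^\gamma w)
+\sum N(Z^\beta w,Z^\gamma w).
\]
Here $|\gamma|\le m-1$ in both sums, and
$|\beta|\le\lfloor m/2\rfloor\le m-4$ in the second. As long as
$\varepsilon_1+\Lambda A$ is below a fixed constant, Proposition \ref{prop:var}
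and \eqref{eq:prod} give
\[
A(t_1)\lesssim A(0)+(\varepsilon_1+\Lambda A(t_1))A(t_1).
\]
For small $\varepsilon_1$, continuity in $t_1$ yields $A(t_1)\lesssim A(0)$ on
the whole interval of existence. So the solution is global and satisfies the
stated bound.

\subsection{Decay}
For $|\alpha|\le m$ we now have $\cP Z^\alpha w=\dv G_\alpha$ with
$G_\alpha\in L^2(0,\infty;H^2)$, by \eqref{eq:prodnu}. Compare $w$ with the free
solution that has the same data at $t_0$. By Proposition \ref{prop:var} with
$v=0$, the difference is at most
$C_\nu\sum_\alpha\|G_\alpha\|_{L^2(t_0,\infty;H^2)}$ in $\cH_m$ for $t\ge t_0$.
Letting $t\to\infty$ and then $t_0\to\infty$, we get
$\|\mathbf w(t)\|_{\cH_m}\to0$.

For the rate we use Schonbek's Fourier splitting \cite{Schonbek}. In this
paragraph constants may depend on $\nu$ and the data. Put
\[
\mathcal D=\nu\|\nabla\partial w\|_{H^1}^2,\qquad
\mathcal E(t)=\sup_{t'\ge t}\|\mathbf w(t')\|_{\cH_0}^2+\int_t^\infty\mathcal D\,dt'.
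\]
Then $\mathcal E'\le-\mathcal D$ in the sense of measures. Proposition
\ref{prop:var}, on intervals starting at $t$, gives
\[
\mathcal E(t)\le C\|\mathbf w(t)\|_{\cH_0}^2
\le C\varrho^{-2}\mathcal D(t)
+C\int_{|\xi|\le\varrho}|\widehat{\partial w}(t,\xi)|^2d\xi\qquad(0<\varrho\le1).
\]
Since $\|G(2u_{per}+w,w)\|_1\le C\|\nabla w\|_2$, Duhamel's formula gives
$|\widehat{\partial w}(t,\xi)|\le C+C|\xi|\int_0^t\mathcal E^{1/2}dt'$. Take
$\varrho^2=C'/t$ with $C'$ large. For large $t$ we obtain
\[
(t^2\mathcal E)'\le Ct^{-1/2}\Big(1+t^{-1/2}\int_0^t\mathcal E^{1/2}dt'\Big)^2 .
\]
If $\mathcal E^{1/2}=O(t^{-\theta})$ with $0\le\theta\le\frac12$, this gives
$\mathcal E^{1/2}=O(t^{-\theta-1/4})$. Three steps from $\theta=0$ give the rate
$t^{-3/4}$. This proves Theorem \ref{thm:st}.

\section{Instability}

We prove Theorem \ref{thm:un}. Until the last step, $0<\nu\le e^{-K/\varepsilon}$.
We always take $\varepsilon$ small in terms of $r_0$, $K$ and $m$. With this
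understanding, \emph{the constants in Subsections 7.1--7.3 do not depend on
$r_0$, $K$, $\varepsilon$ or $\nu$}. The radius $r_0$ is fixed in Subsection 7.4.

\subsection{Reduction to torsional waves}
Call a field \emph{torsional} if it has the form $\psi(t,r)\,e_3\times\omega$.
Every linear operator which commutes with the action of $O(3)$ preserves this
form. Indeed, it maps $\psi\,e\times\omega$ to $L(x)e$, where
$QL(Q^{-1}x)=(\det Q)L(x)Q$ for $Q\in O(3)$. The rotations and reflections which
fix $x$ force $L(x)$ to be a multiple of $e\mapsto e\times\omega$, and the
multiple is radial. This applies to $N(u_\varepsilon,\cdot)$ and to radial
Fourier multipliers.

Let $w=r^{-1}v(t,r)\,e_3\times\omega$ and $H=-\partial_r^2+2r^{-2}$. Then
$\dv w=0$ and $-\Delta w=r^{-1}(Hv)\,e_3\times\omega$. Moreover
$\nabla w=r^{-1}v_r(e_3\times\omega)\otimes\omega+r^{-2}vL_0(\omega)$ with $L_0$
smooth. Let $w^*$ correspond to a test function $v^*$. By \eqref{eq:gradu},
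\[
2\int B(\nabla u_\varepsilon,\nabla w,\nabla w^*)\,dx
=\frac{8\pi}3\int_0^\infty\big(av_rv^*_r+a_1(vv^*)_r+a_2vv^*\big)\,dr .
\]
Here $a-2\beta_TU_r$ is a constant multiple of $U/r$, and $r^ja_j$ is a constant
linear combination of $U_r$ and $U/r$. Put $q=a_2-\partial_ra_1$. The equation
$\cP w-2N(u_\varepsilon,w)=r^{-1}f\,e_3\times\omega$ becomes
\begin{equation}\label{eq:1d}
v_{tt}+(1+\nu\partial_t)Hv-(av_r)_r+qv=f .
\end{equation}
The coefficients $a$ and $q$ are real and periodic, and vanish for $r\le r_0$.
With $a_0(r)=\varepsilon\chi(r/r_0)e^{-\delta r}/r$, formula \eqref{eq:ueps} gives
\begin{equation}\label{eq:coef}
|a-2a_0\cos(t-sr)|+|q|+|a_0'|\lesssim\frac\varepsilon{r^2},\qquad
|\partial_{t,r}^ja|\lesssim\frac\varepsilon r\quad(j\le2).
\end{equation}

We next define the approximate growth rate. Put
\[
\tau_n=n+\frac{1+s}2,\qquad
\gamma=\tfrac12\sqrt{\tau_0|\tau_{-1}|}\,a_0=\frac{\sqrt{1-s^2}}4a_0,\qquad
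\gamma_0=\frac{\sqrt{1-s^2}}4\,\varepsilon,
\]
and for $\re\zeta>0$ let
\[
\Theta(\zeta)=\int_{r_0}^\infty\gamma(r)e^{-2\zeta(r-r_0)}\,dr .
\]
For real $\zeta\in[e^{-K/\varepsilon},1/r_0]$ we have
$\Theta(\zeta)=\gamma_0(\log\frac1{\zeta r_0}+O(1))$. Also
$\pi/(2\gamma_0)=K_*/\varepsilon+O(\nu/\varepsilon)$. Since $K>K_*$, there is a
real $\kappa$ with
\begin{equation}\label{eq:kappa}
\Theta(\kappa)=\frac\pi2,\qquad
e^{-K_*/\varepsilon}\lesssim\kappa r_0\lesssim e^{-K_*/\varepsilon}.
\end{equation}
In this section put $\eta=\varepsilon/r_0$. For small $\varepsilon$ we have
$\nu\le\eta\kappa$ and $\varepsilon^2\le\eta$.

Let $\mathbb D=\{\zeta:|\zeta-\kappa|\le\kappa/2\}$. Substitute
$y=\kappa(r-r_0)$ in the integral for $\Theta'$. Since $\kappa r_0\to0$ and
$\delta/\kappa\to0$, dominated convergence gives
$\zeta\Theta'(\zeta)=-\gamma_0(1+o(1))$, uniformly on $\mathbb D$ as
$\varepsilon\to0$. Hence $\cos\Theta(\zeta)=\gamma_0(\log(\zeta/\kappa)+o(1))$,
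and
\begin{equation}\label{eq:cos}
|\cos\Theta|\gtrsim\varepsilon\quad\text{on }\partial\mathbb D .
\end{equation}

Let $\mathcal Z$ be the space of complex torsional fields in
$H^{m+6}(\T\times\R^3)$. Let $\zeta\in\mathbb D$ and $z_n=\zeta+i\tau_n$. In the
next two subsections, $v$ is a solution of \eqref{eq:1d} with
\begin{equation}\label{eq:class}
e^{-z_0t}w\in\mathcal Z,\qquad f=\vartheta f_*(r)e^{z_0t},\qquad
\vartheta\in\{0,1\}.
\end{equation}
The fixed function $f_*\in C_0^\infty(1,2)$ is chosen below. At the origin
$v,v_t=O(r^2)$ and $v_r,v_{tr}=O(r)$, so no boundary terms will arise there.

We expand $v=\sum_nv_n(r)e^{z_nt}$, and use the subscript $n$ in the same way for
other functions. For a sesquilinear expression $Q$ in $v$ with periodic
coefficients, put $\av Q=\frac1{2\pi}\int_0^{2\pi}e^{-2t\re\zeta}Q\,dt$. Then
$\av{Q_t}=2\re\zeta\,\av Q$. Define
\[
\se(r)^2=\av{|v_t|^2+|v_r|^2}=\sum_n\big(|z_nv_n|^2+|v_n'|^2\big).
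\]
Since $|z_n|\gtrsim1+|n|$, we have $\av{|v|^2}\lesssim\se^2$. Finally, let
\[
\rho(r)=\mathbf 1_{r\ge r_0}\Big(\frac{r_0}{r^2}+\frac{\varepsilon}{r(1+\kappa r)}\Big),
\qquad \|v\|_\rho^2=\int_0^\infty(\rho+\kappa)\se^2\,dr .
\]
By \eqref{eq:kappa}, $\int\rho\,dr\lesssim1$. Also
$\varepsilon/r\le\rho+\varepsilon\kappa$ for $r\ge r_0$.

\subsection{High frequency estimates}
We first show that finitely many time frequencies control the solution.

\begin{lem}\label{lem:high}
There is $n_0\ge1$, independent of $r_0,K,\varepsilon,\nu$, such that
\[
\|v\|_\rho^2\lesssim\vartheta\sup_{[1,2]}|v_0|
+\sum_{|n|\le n_0}\int_{r_0}^\infty(\rho+\kappa)|v_n|^2\,dr .
\]
\end{lem}
\begin{proof}
In this proof let $c=\sqrt{1+a}$, $p_\pm=v_t\pm cv_r$, and
\begin{equation}\label{eq:L0}
\mathcal Lv:=v_{tt}-(c^2v_r)_r=f-(q+2r^{-2})v-\nu Hv_t .
\end{equation}
Integrals are over $(0,\infty)$ unless indicated. Put
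\[
E^2=\int\se^2,\qquad D^2=\int\av{|v_{tr}|^2},\qquad
\mathcal R=\int_{r_0}^\infty(\rho+\kappa)\av{|v|^2}^{1/2}\se .
\]
A direct computation gives
\[
(\partial_t\mp c\partial_r)p_\pm=\mathcal Lv+(cc_r\pm c_t)\frac{p_+-p_-}{2c}.
\]
Let $\varphi(r)=K_1\int_0^r\rho$. Multiply by $e^{\pm\varphi}\bar p_\pm$, take
real parts, average in $t$ and integrate in $r$. The left side becomes
\[
\int\av{(\re\zeta+\tfrac12cK_1\rho\pm\tfrac12c_r)\,e^{\pm\varphi}|p_\pm|^2}.
\]
We have $|c_t|+|c_r|\lesssim\rho+\varepsilon\kappa$. So for a large fixed $K_1$
and small $\varepsilon$, we can absorb all terms containing $|p_\pm|^2$ and a
derivative of $c$. The functions $\varphi$ and $\varphi'$ are uniformly bounded.
Put $b=\cosh\varphi$ and $d=\sinh\varphi$. Adding the two identities, we get, for
some $c_0>0$,
\begin{equation}\label{eq:high1}
c_0\|v\|_\rho^2\le2\re\int\av{\mathcal Lv\,(b\bar v_t+dc\,\bar v_r)}
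+\int\av{\varpi\,(|v_t|^2-c^2|v_r|^2)} .
\end{equation}
The last term collects the products $\re p_+\bar p_-=|v_t|^2-c^2|v_r|^2$. Its
coefficient $\varpi$ is real, vanishes for $r\le r_0$, and satisfies
$|\varpi|+|\varpi_t|+|\varpi_r|\lesssim\varepsilon/r$. Multiplying \eqref{eq:L0}
by $\varpi\bar v$ and integrating by parts shows that this term is
$O(\mathcal R+\nu E(D+E))$.

Insert the right side of \eqref{eq:L0} in the first term of \eqref{eq:high1}.
Note that $b=1$ and $d=0$ for $r\le r_0$. So $f$ contributes
$O(\vartheta\sup_{[1,2]}|v_0|)$. The product of $-2r^{-2}v$ with $b\bar v_t$
contributes a nonpositive amount, since $\re\av{v\bar v_t}\ge0$. The other terms
from $(q+2r^{-2})v$ are $O(\mathcal R)$. The viscous term contributes at most
\begin{equation}\label{eq:visc}
-2\nu\int\av{b|v_{tr}|^2+dc\re(v_{tr}\bar v_{rr})}+C\nu E(D+E).
\end{equation}

To estimate \eqref{eq:visc}, let $P^2=\int d\,\av{c^2|v_{rr}|^2}$. For $r\ge r_0$,
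\[
c^2v_{rr}+\nu v_{trr}=v_{tt}+O(|v|+|v_t|+|v_r|).
\]
Multiply by $d\,\bar v_{rr}$ and use $\re\av{v_{trr}\bar v_{rr}}\ge0$. In the
term $v_{tt}\bar v_{rr}$, integrate by parts once in $t$ and once in $r$. This
gives
\[
P^2\le\int d\,\av{|v_{tr}|^2}+CE(P+D).
\]
In particular $P\lesssim D+E$. Therefore
\[
\int\av{dc\,|v_{tr}||v_{rr}|}\le\frac12P^2+\frac12\int d\,\av{|v_{tr}|^2}
\le\int d\,\av{|v_{tr}|^2}+CE(D+E).
\]
Since $b-d=e^{-\varphi}\gtrsim1$, the quantity \eqref{eq:visc} is at most
$-c_0'\nu D^2+C\nu E(D+E)$ with $c_0'>0$. Thus all terms containing $\nu$
together are at most $C\nu E^2\le C\eta\|v\|_\rho^2$, and can be absorbed. By the
Cauchy--Schwarz inequality for $\mathcal R$,
\[
\|v\|_\rho^2\lesssim\vartheta\sup_{[1,2]}|v_0|
+\int_{r_0}^\infty(\rho+\kappa)\sum_n|v_n|^2 .
\]
Finally $\sum_{|n|>n_0}|v_n|^2\lesssim n_0^{-2}\se^2$, which is absorbed for
large $n_0$.
\end{proof}

\subsection{Low frequency estimates}
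Fix $n_0$, and let $|n|\le n_0+2$. Put
\[
k_n=\frac{z_n}{\sqrt{1+\nu z_n}}=z_n+O(\nu),\qquad
h_n=\frac{(av_r)_n}{1+\nu z_n},\qquad
\tilde f_n=\frac{(f-qv)_n}{1+\nu z_n}.
\]
Then \eqref{eq:1d} reads $(H+k_n^2)v_n=h_n'+\tilde f_n$. The homogeneous equation
has the solutions $\psi_n^\pm=e^{\pm k_nr}(1\mp\frac1{k_nr})$. Define
\[
W_n^\pm=(v_n'+h_n)\psi_n^\pm-v_n(\psi_n^\pm)',\qquad
y_n^\pm=\tfrac12e^{\mp(k_n-i\tau_n)r}W_n^\pm .
\]
The functions $y_n^+$ and $y_n^-$ are the outgoing and incoming amplitudes. We
have the exact relations
\begin{equation}\label{eq:W}
(W_n^\pm)'=h_n(\psi_n^\pm)'-\tilde f_n\psi_n^\pm,\qquad
2k_nv_n=W_n^-\psi_n^+-W_n^+\psi_n^- .
\end{equation}
For $r\ge1$ these formulas give
\begin{equation}\label{eq:vy}
|v_n|\lesssim|y_n^+|+|y_n^-|\lesssim\se,\qquad
v_n'=e^{-i\tau_nr}y_n^++e^{i\tau_nr}y_n^-+O(\se/r).
\end{equation}

As $r\to0$ we have $\psi_n^++\psi_n^-=O(r^2)$, and so $W_n^++W_n^-\to0$.
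Integrate \eqref{eq:W} over $(0,r_0)$, where $a=q=0$. This gives the reflection
law
\begin{equation}\label{eq:refl}
y_n^+(r_0)=-e^{-2(k_n-i\tau_n)r_0}y_n^-(r_0)+\vartheta\,\mathbf 1_{n=0}\,\mathcal J,
\qquad
\mathcal J=-\frac{e^{-(k_0-i\tau_0)r_0}}{2(1+\nu z_0)}\int f_*(\psi_0^++\psi_0^-)\,dr .
\end{equation}
As $\varepsilon\to0$, the exponential factors tend to $1$ and
$k_0\to i(1+\sigma)/2$. We choose $f_*$, depending only on $\sigma$, so that
$\mathcal J\to1$. Define the number
\[
\Psi=i\sqrt{\tau_0/|\tau_{-1}|}\;y_{-1}^-(r_0).
\]

\begin{prop}\label{prop:low}
Every solution of \eqref{eq:1d} with \eqref{eq:class} satisfies
\begin{align}
\|v\|_\rho&\lesssim\vartheta+|\Psi|,\label{eq:low1}\\
|\Psi\cos\Theta(\zeta)-\vartheta\mathcal J\sin\Theta(\zeta)|
&\lesssim\frac{\varepsilon}{r_0}(\vartheta+|\Psi|).\label{eq:low2}
\end{align}
\end{prop}
\begin{proof}
We work on $[r_0,\infty)$. The letter $R$ denotes any function with
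$|R|\lesssim\eta(\rho+\kappa)\se$. This includes functions bounded by
$(\varepsilon r^{-2}+\varepsilon\kappa r^{-1}+\nu)\se$. Put
$\{y\}=\sup|y|+\kappa^{1/2}\|y\|_{L^2}$. We have
$\|\rho\se\|_{L^1}\lesssim\|v\|_\rho$ and
$\|\kappa\se\|_{L^2}\le\kappa^{1/2}\|v\|_\rho$. So Young's inequality gives
\begin{equation}\label{eq:young}
\big\{e^{-\kappa|\cdot|/2}*|R|\big\}\lesssim\eta\|v\|_\rho .
\end{equation}

\emph{Step 1: removal of the nonresonant terms.}
By \eqref{eq:coef}, \eqref{eq:W} and \eqref{eq:vy}, for $|n|\le n_0+1$,
\begin{equation}\label{eq:amp}
(y_n^\pm)'=\mp\zeta y_n^\pm\pm\frac{i\tau_n}2a_0e^{\pm i\tau_nr}
\sum_{j\in\{1,-1\}}e^{ijsr}
\big(e^{-i\tau_{n+j}r}y_{n+j}^++e^{i\tau_{n+j}r}y_{n+j}^-\big)+R .
\end{equation}
Each coupling term is a bounded constant times $a_0e^{i\phi r}y$. The wave
numbers $\phi$ are as follows.
\[
\begin{array}{c|cccc}
 & y_{n+1}^+ & y_{n-1}^+ & y_{n+1}^- & y_{n-1}^-\\ \hline
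\text{equation for }y_n^+ & s-1 & 1-s & 2(n+1+s) & 2n\\
\text{equation for }y_n^- & -2(n+1) & -2(n+s) & 1+s & -1-s
\end{array}
\]
Since $s$ is close to $\sigma\in(0,1)$, we have $|\phi|\gtrsim1$ with exactly two
exceptions. These are the term $y_{-1}^-$ in the equation for $y_0^+$, and the
term $y_0^+$ in the equation for $y_{-1}^-$.

By \eqref{eq:coef} and \eqref{eq:amp},
$|(a_0y)'|\lesssim(\varepsilon r^{-2}+\varepsilon\kappa r^{-1})\se$. So for
$\phi\ne0$,
\[
a_0e^{i\phi r}y=\big((i\phi)^{-1}a_0e^{i\phi r}y\big)'+R .
\]
For $|n|\le n_0$, subtract the corresponding primitives from $y_n^\pm$, and call
the result $\tilde y_n^\pm$. Then
\begin{equation}\label{eq:tilde}
|\tilde y_n^\pm-y_n^\pm|\lesssim\eta\se,\qquad \tilde y_n^\pm(r_0)=y_n^\pm(r_0).
\end{equation}
Except for $\tilde y_0^+$ and $\tilde y_{-1}^-$, these functions satisfy
$(\tilde y_n^\pm)'=\mp\zeta\tilde y_n^\pm+R$. The two functions
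$A_+=\tilde y_0^+$ and $A_-=i\sqrt{\tau_0/|\tau_{-1}|}\,\tilde y_{-1}^-$ satisfy
\begin{equation}\label{eq:A}
A_+'=-\zeta A_++\gamma A_-+R,\qquad A_-'=\zeta A_--\gamma A_++R,\qquad
A_-(r_0)=\Psi .
\end{equation}
The opposite signs of $\gamma$ come from $\tau_{-1}<0<\tau_0$. All these
functions belong to $H^1(r_0,\infty)$.

\emph{Step 2: proof of \eqref{eq:low1}.}
For $n\ne-1$, integrate the equation for $\tilde y_n^-$ from infinity. By
\eqref{eq:young}, $\{\tilde y_n^-\}\lesssim\eta\|v\|_\rho$. Then \eqref{eq:refl}
gives
\begin{equation}\label{eq:Aplus}
A_+(r_0)=\vartheta\mathcal J+O(\eta\|v\|_\rho).
\end{equation}
Put $\mathcal B=\vartheta+|\Psi|+\eta\|v\|_\rho$. By \eqref{eq:refl},
$|y_n^+(r_0)|\lesssim\mathcal B$ for all $|n|\le n_0$. Integrating from $r_0$, we
get $\{\tilde y_n^+\}\lesssim\mathcal B$ for $n\ne0$.

On $[r_0,1/\kappa]$ the integral of $|\zeta|+\gamma$ is bounded. So Gronwall's
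inequality for \eqref{eq:A} gives $|A_\pm|\lesssim\mathcal B$ there. On
$[1/\kappa,\infty)$ we have $\gamma\le\varepsilon\kappa$. There we integrate
$A_+$ from $1/\kappa$ and $A_-$ from infinity. We find
$\{A_+\}+\{A_-\}\lesssim\mathcal B+\varepsilon(\{A_+\}+\{A_-\})$, and hence
$\{A_\pm\}\lesssim\mathcal B$.

By \eqref{eq:vy} and \eqref{eq:tilde}, the sum in Lemma \ref{lem:high} is now
$O(\mathcal B^2)$. Integrating \eqref{eq:W} inwards from $r_0$ gives
$\sup_{[1,2]}|v_0|\lesssim\mathcal B$. So $\|v\|_\rho\lesssim\mathcal B$. Since
$\eta$ is small, this proves \eqref{eq:low1}, and also
$\mathcal B\lesssim\vartheta+|\Psi|$.

\emph{Step 3: proof of \eqref{eq:low2}.}
Let $\theta(r)=\int_r^\infty\gamma(r')e^{-2\zeta(r'-r)}dr'$. Then
\[
\theta(r_0)=\Theta(\zeta),\qquad\theta'=2\zeta\theta-\gamma,\qquad
|\theta|\lesssim\varepsilon\log\Big(2+\frac1{\kappa r}\Big)\lesssim1 .
\]
By \eqref{eq:A}, the function $A=A_-\cos\theta-A_+\sin\theta$ satisfies
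\[
A'-\zeta A=2\zeta\big((\sin\theta-\theta\cos\theta)A_+-\theta\sin\theta\,A_-\big)+R
=O(\kappa|\theta|^2\mathcal B)+R .
\]
Integrate from infinity, and use \eqref{eq:young} and
\[
\int_{r_0}^\infty\kappa e^{-\kappa(r-r_0)/2}|\theta|^2\,dr
\lesssim\varepsilon^2\int_0^\infty e^{-y/2}\log^2(2+1/y)\,dy\lesssim\eta .
\]
We get $|A(r_0)|\lesssim\eta\mathcal B$. Together with \eqref{eq:Aplus}, this is
\eqref{eq:low2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:un}}

\emph{The Fredholm property.}
On $\mathcal Z$, the operator $\cP_\zeta=e^{-z_0t}\cP e^{z_0t}$ has the symbol
$p=z_n^2+(1+\nu z_n)|\xi|^2$. Since $\re(p/z_n)\ge\re\zeta+\nu|\xi|^2$,
\[
|p|\ge|z_n|(\re\zeta+\nu|\xi|^2).
\]
So $\mathcal K(\zeta)=2N(u_\varepsilon,\cP_\zeta^{-1}\,\cdot\,)$ is a holomorphic
family of bounded operators on $\mathcal Z$ near $\mathbb D$. For fixed $\nu$ and
$\zeta$, the same bound shows that
\[
(1+|\xi|^2)p^{-1}=(1+\nu z_n)^{-1}+o(1)\qquad\text{as }|n|+|\xi|\to\infty,
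\]
and we have $|1+\nu z_n|\ge1$. The operator
$2N(u_\varepsilon,(1-\Delta)^{-1}\,\cdot\,)$ has norm $O(\varepsilon)$ on
$\mathcal Z$. Its coefficients and their derivatives vanish at spatial infinity.
So its composition with the $o(1)$ multiplier is compact, by Rellich's theorem.
Hence $\mathcal K(\zeta)$ is the sum of a compact operator and one of norm
$O(\varepsilon)$, and $1-\mathcal K(\zeta)$ is Fredholm of index zero.

\emph{Existence of a growing mode.}
Suppose that $1-\mathcal K(\zeta)$ is injective for every $\zeta\in\mathbb D$.
Then it has a holomorphic inverse near $\mathbb D$. So \eqref{eq:1d} with
\eqref{eq:class} and $\vartheta=1$ has a solution for each $\zeta$, and the
number $\Psi=\Psi(\zeta)$ is holomorphic near $\mathbb D$. On
$\partial\mathbb D$, \eqref{eq:cos} and \eqref{eq:low2} give
\[
\varepsilon|\Psi|\le C+C\frac\varepsilon{r_0}|\Psi| .
\]
If $r_0\ge2C$, then $|\Psi|\le2C/\varepsilon$ on $\partial\mathbb D$. By the
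maximum principle, $|\Psi(\kappa)|\le2C/\varepsilon$. At $\zeta=\kappa$ we have
$\Theta=\pi/2$, so \eqref{eq:low2} gives
\[
\frac12\le|\mathcal J|\le C'\frac\varepsilon{r_0}\Big(1+\frac{2C}\varepsilon\Big)
\le\frac{C''}{r_0}.
\]
The constants do not depend on $r_0$ or $K$. We fix $r_0$ so large that this is
impossible.

Therefore $1-\mathcal K(\zeta)$ has a kernel for some $\zeta\in\mathbb D$. This
gives a solution $w=e^{z_0t}\tilde w$ of the linearized equation with
$0\ne\tilde w\in\mathcal Z$. We have $\kappa/2\le\re z_0\le3\kappa/2$, and
\eqref{eq:kappa} gives the stated growth rate.

\emph{Nonlinear instability.}
The fields $\tilde\Omega^\alpha w$ are linear combinations of rotated copies of
$w$. Hence $\mathbf w(t)$ is continuous with values in the complexification of
$\cH_m$. The linearized time $2\pi$ map thus has the eigenvalue $e^{2\pi z_0}$,
of modulus greater than $1$. Since $u_\varepsilon$ decays exponentially, it
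belongs to $\cX_\ell$, and Subsection \ref{sec:local} applies. By Lemma
\ref{lem:henry}, $u_\varepsilon$ is unstable.

\emph{The case $\nu=0$.}
Fix $\varepsilon$ and let $\nu\to0$. By \eqref{eq:low1} with $\vartheta=0$, the
growing modes have $\Psi\ne0$. Normalize them by $\Psi=1$. By \eqref{eq:low1},
\eqref{eq:kappa} and Hardy's inequality, the functions $\tilde w$ are bounded in
$H^1(\T\times\R^3)$ uniformly in $\nu$. Along a subsequence, $\tilde w$ converges
weakly and $z_0$ converges, with the same bounds on $\re z_0$. The coefficients
$\nabla u_\varepsilon$ converge locally uniformly. So the limit solves the
linearized equation with $\nu=0$.

On $(0,r_0)$, \eqref{eq:W} gives
$v_{-1}=(2k_{-1})^{-1}W_{-1}^-(\psi_{-1}^++\psi_{-1}^-)$, where $W_{-1}^-$ is a
constant of modulus comparable to $|\Psi|=1$. So the limit is not zero. This
proves Theorem \ref{thm:un}.

\end{document}
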